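\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cD}{\mathcal D}

\title[A first-order proof of boundary regularity]{A first-order proof of boundary regularity for optimal transport on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collins and Tong that the potential of an optimal transport map between bounded convex domains is $C^{1,1-\eps}$ and $W^{2,p}$ up to the boundary. The proof works for all positive continuous densities, so it also covers the extension due to Chen, Li and Wang. For Dini continuous densities it gives the map the explicit modulus of continuity $Cr\exp(C\sqrt{|\log r|})$. The argument rests on a monotonicity formula that involves only first derivatives of the potentials, and whose defect directly controls the size of their sections. It needs no smooth approximation, no blow-up and no earlier boundary regularity theory.
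\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behaviour up to the boundary of convex solutions to
\begin{equation}\label{eq: OT}
\begin{aligned}
\det D^2u&=\frac{g(x)}{g'(\nabla u(x))}\qquad\text{in }\Omega,\\
\nabla u(\Omega)&=\Omega'.
\end{aligned}
\end{equation}
Here $\Omega,\Omega'\subset\mathbb R^n$ are bounded open convex sets, and $g,g'$ are positive densities of equal total mass. We understand \eqref{eq: OT} in the weak sense of Brenier \cite{Brenier}: $u$ is convex, and $\nabla u$ pushes $g\,dx$ forward to $g'\,dy$. The known global results fall into three groups.
\begin{itemize}
\item For densities bounded away from zero and infinity, Caffarelli \cite{Caf92} showed that $u\in C^{1,\delta}(\overline\Omega)$ for some $\delta>0$. Jhaveri-Savin \cite{JS} extended this to doubling measures.
\item For regular domains and densities, global $C^{2,\alpha}$ estimates were proved by Caffarelli \cite{Caf96} and Urbas \cite{Urbas}. Chen-Liu-Wang \cite{CLW} obtained $C^{2,\alpha}$ and $W^{2,p}$ estimates on $C^{1,1}$ convex domains.
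\item On arbitrary convex domains, $C^{1,1-\eps}$ and $W^{2,p}$ estimates were proved by Savin-Yu \cite{SY} for constant densities in the plane, and by Collins-Tong \cite[Theorem 1.1]{CT} for Dini continuous densities in all dimensions. Chen-Li-Wang \cite{ChenLiWang} then removed the Dini condition.
\end{itemize}
Our purpose is to give a direct proof of the Collins-Tong theorem, in the stronger form of \cite{ChenLiWang}.

\begin{theorem}\label{thm: main}
Let $\Omega,\Omega'$ be bounded convex domains, let $g,g'$ be positive and continuous on $\overline\Omega,\overline{\Omega'}$, and let $u$ solve \eqref{eq: OT}. Then $u\in C^{1,1-\eps}(\overline\Omega)$ for every $\eps\in(0,1)$, and $u\in W^{2,p}(\Omega)$ for every $p<\infty$.
\end{theorem}

The quantitative versions are Theorems~\ref{thm: holder} and~\ref{thm: sobolev}. They contain the estimates of \cite[Theorems 5.1 and 5.2]{CT}, with the same dependence of the constants. Under the Dini hypothesis the proof gives a further estimate, which to our knowledge is new.

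\begin{theorem}\label{thm: modulus}
If moreover $g,g'$ are Dini continuous, then there is a constant $C$ such that for distinct $x_1,x_2\in\overline\Omega$,
\[
|\nabla u(x_1)-\nabla u(x_2)|\le Cr\exp\big(C\sqrt{|\log r|}\big),\qquad r=|x_1-x_2|.
\]
\end{theorem}

The proofs in \cite{CT,ChenLiWang} are built on the monotonicity formula of Collins-Tong for the mass of the sets $\{x\cdot\nabla u\le h\}$; a related formula appears in work of Yuan \cite{Yuan}. Its derivation involves $D^2u$ and $(D^2u)^{-1}$, so it is carried out for globally smooth solutions and extended by approximation. The equality case shows that blow-up limits are homogeneous, and a compactness argument based on Caffarelli's centered sections turns this into an estimate. Without the Dini condition the limits may collapse to lower dimension, and \cite{ChenLiWang} analyzes these limits as well.

We use a different monotone quantity. Let $v$ be the Legendre transform of $u$, normalized so that $u,v\ge0$ and $u(0)=v(0)=0$, and set
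\[
E(h)=\int_\Omega(h-u)_+^2\,g\,dx+\int_{\Omega'}(h-v)_+^2\,g'\,dy.
\]
For constant densities, $h^{-2-n/2}E(h)$ is non-increasing. The proof takes a few lines and applies directly to Lipschitz potentials. It uses the divergence theorem, the identity $u(x)+v(y)=x\cdot y$ for $y=\nabla u(x)$, and the inequality
\[
(v-u)\big((h-u)_+-(h-v)_+\big)\ge0.
\]
The left side is the interior defect in the formula. Since $v-u=x\cdot\nabla u-2u$, it measures the failure of Euler's identity for functions homogeneous of degree two. We can therefore repeat the same integration by parts with the weight $|x|^2$, and bound all error terms by the defect. This gives a differential inequality for the second moment of the sections of $u$. Integrating it proves the $C^{1,1-\eps}$ estimate.

The only regularity theorem that we quote is Caffarelli's interior $W^{2,p}$ estimate \cite{Caf90}. It is also used in \cite{CT,ChenLiWang}, and we need it only for the Sobolev bound.

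Several ideas come from earlier work. The use of a monotone scale-invariant mass, with boundary terms signed by convexity, is due to Collins-Tong. That the density errors need only be small on average over scales was observed by Chen-Li-Wang. A functional which, like $E$, pairs an integral of a potential with one of its Legendre transform is used by Collins-Firester-Tong \cite{CFT} to construct homogeneous transport maps between cones. The two lemmas of Section~\ref{sec: prelim} are versions of estimates of Caffarelli \cite{Caf92,Caf96}, and the deduction of the second from the first is in the spirit of Forzani-Maldonado \cite{FM}. The passage from sections to $W^{2,p}$ follows the covering arguments of \cite{Savin,SY,CLW}.

The paper is arranged as follows. Section~\ref{sec: prelim} fixes notation and proves two rough estimates for sections. Section~\ref{sec: mono} establishes the monotonicity formula, and Section~\ref{sec: size} uses it to bound the size of sections. Theorems~\ref{thm: main} and~\ref{thm: modulus} are deduced in Section~\ref{sec: global}. There we also recover the obliqueness lemma behind the $C^{2,\alpha}$ theorem of \cite{CT}; the rest of that theorem is not treated here.

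\section{Preliminaries}\label{sec: prelim}

Fix $L\ge1$ such that $L^{-1}\le g,g'\le L$, and such that each of $\Omega,\Omega'$ has diameter at most $L$ and contains a ball of radius $L^{-1}$. Let $\theta:[0,\infty)\to[0,L]$ be a non-decreasing modulus of continuity for both $g$ and $g'$. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $n$ and $L$.

\subsection{Duality and normalization}
Since $\nabla u\in\overline{\Omega'}$ almost everywhere, $u$ extends to a Lipschitz convex function on $\overline\Omega$. Define the Lipschitz convex function $v$ and the compact set $\Gamma$ by
\[
v(y)=\max_{x\in\overline\Omega}\,\big(x\cdot y-u(x)\big),\qquad
\Gamma=\{(x,y)\in\overline\Omega\times\overline{\Omega'}:u(x)+v(y)=x\cdot y\}.
\]
For $(x,y)\in\Gamma$, the point $y$ is a subgradient of $u$ at $x$, and $x$ is a subgradient of $v$ at $y$. The measure $\pi=(\mathrm{id},\nabla u)_\sharp(g\,dx)$ is concentrated on $\Gamma$ and has marginals $g\,dx$ and $g'\,dy$. Hence $\Gamma$ projects onto both $\overline\Omega$ and $\overline{\Omega'}$, and
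\begin{equation}\label{eq: duality}
x\cdot\nabla u(x)=u(x)+v(y)=y\cdot\nabla v(y)\qquad\text{for $\pi$-a.e. }(x,y).
\end{equation}
These properties are symmetric in $u$ and $v$.

Given $(x_0,y_0)\in\Gamma$, set
\[
u_0(x)=u(x)-u(x_0)-y_0\cdot(x-x_0),\qquad v_0(y)=v(y)-v(y_0)-x_0\cdot(y-y_0).
\]
Both functions are non-negative, and
\begin{equation}\label{eq: base}
u_0(x)+v_0(y)=u(x)+v(y)-x\cdot y+(x-x_0)\cdot(y-y_0).
\end{equation}
So we may replace $(u,v)$ by $(u_0,v_0)$ and translate both domains to arrange
\[
(x_0,y_0)=(0,0)\in\Gamma,\qquad u(0)=v(0)=0,\qquad u,v\ge0.
\]
We call this {\bf normalizing at $(x_0,y_0)$}, and we assume from now on that it has been done. None of our constants will depend on $(x_0,y_0)$. Note that now $|x|,|y|\le L$ and $u,v\le L^2$ on the respective domains.

\subsection{Sections}
For $h>0$ the {\bf sections} of $u$ and $v$ are the convex bodies
\[
S_h=\{x\in\overline\Omega:u(x)\le h\},\qquad S_h'=\{y\in\overline{\Omega'}:v(y)\le h\}.
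\]
They contain the origin, possibly on their boundaries. We write
\[
R(h)=\max_{x\in S_h}|x|,\qquad R'(h)=\max_{y\in S_h'}|y|.
\]
The next two lemmas use only the bounds on the densities, and not their continuity.

\begin{lem}[Volume and engulfing]\label{lem: sections}
For all $h>0$,
\begin{equation}\label{eq: volume}
c|S_h|\le|S_h'|\le C|S_h|,\qquad |S_h|\le Ch^{n/2}.
\end{equation}
Moreover, there is $C_0=C_0(n,L)>0$ such that
\begin{equation}\label{eq: engulf}
|x\cdot y|\le C_0\big(u(x)+v(y)\big)\qquad\text{for all }x\in\overline\Omega,\ y\in\overline{\Omega'}.
\end{equation}
\end{lem}

\begin{proof}
By John's lemma there are a point $z$ and an ellipsoid $J$ centered at the origin with $z+J\subset S_h\subset z+nJ$. Let $J^\circ$ be the polar ellipsoid, so that $|J||J^\circ|=|B_1|^2$, and put
\[
A=\tfrac12z+\tfrac14J,\qquad A'=S_h'\cap4hJ^\circ.
\]
Suppose $(x,y)\in\Gamma$ and $x\in A$. Then $2x\in S_h$, and $x+\frac14J\subset\frac12S_h\subset S_h$. Since $y$ is a subgradient at $x$,
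\[
v(y)\le x\cdot y\le u(2x)-u(x)\le h,\qquad e\cdot y\le u(x+e)-u(x)\le h\quad\text{for }e\in\tfrac14J.
\]
Thus $y\in A'$, and comparing the marginals of $\pi$ gives $|A|\le L^2|A'|$. Consequently
\[
c|S_h|\le|A'|\le\min\big\{|S_h'|,\ Ch^n/|S_h|\big\}.
\]
Together with the symmetry between $u$ and $v$, this proves \eqref{eq: volume}. It also shows that $|A'|\ge c|S_h'|$.

Now fix $x\in S_h\setminus\{0\}$. As $0\in S_h$ we have $x\in2nJ$, so $A'$ lies in the slab $\{y:|x\cdot y|\le8nh\}$. Let $w$ be the width of $S_h'$ in the direction of $x$. By convexity, $S_h'$ contains a double cone of total height $w$ over each of its slices orthogonal to $x$, so each slice has area at most $n|S_h'|/w$. Therefore
\[
c|S_h'|\le|A'|\le\frac{16nh}{|x|}\cdot\frac{n|S_h'|}{w},
\]
that is, $w|x|\le Ch$. Since $0\in S_h'$, we get $|x\cdot y|\le Ch$ for all $x\in S_h$ and $y\in S_h'$. For arbitrary $x$ and $y$, letting $h$ decrease to $u(x)+v(y)$ gives \eqref{eq: engulf}.
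\end{proof}

\begin{lem}[Strict convexity]\label{lem: shrink}
There is $\sigma=\sigma(n,L)>0$ such that $R(h),R'(h)\le Ch^\sigma$ for $0<h\le1$.
\end{lem}

\begin{proof}
Let $s=1/(2C_0+2)$ and $\tau=2C_0/(2C_0+1)<1$. Given $y\in\overline{\Omega'}$, choose $x_1$ with $(x_1,sy)\in\Gamma$, and put $m=(1-s)\,x_1\cdot y$. Apply \eqref{eq: engulf}, normalized at $(x_1,sy)$, to the pair of points $(0,y)$. By \eqref{eq: base} this reads $|m|\le C_0(v(y)-m)$. Hence
\[
v(sy)\le x_1\cdot sy=\frac{s\,m}{1-s}\le\frac{s}{1-s}\cdot\frac{C_0}{1+C_0}\,v(y)=\tau s\,v(y).
\]
By iteration, $v(s^ky)\le L^2\tau^ks^k$ for all integers $k\ge0$. For $x\in S_h$, we now apply \eqref{eq: engulf} to $(x,s^ky)$ and find
\[
|x\cdot y|\le C_0\big(hs^{-k}+L^2\tau^k\big)\qquad\text{for all }y\in\overline{\Omega'}.
\]
Since $\Omega'$ contains a ball of radius $L^{-1}$, it follows that $|x|\le C(hs^{-k}+\tau^k)$. Choosing $k$ with $s^{k+1}<\sqrt h\le s^k$ gives the bound on $R$. The bound on $R'$ follows by symmetry.
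\end{proof}

With $C$ and $\sigma$ as in Lemma~\ref{lem: shrink}, define for $0<h\le1$
\[
\omega(h)=L\,\theta(2Ch^\sigma),\qquad \Theta(h)=1+\int_h^1\omega(t)\,\frac{dt}{t}.
\]
Then $\omega$ is non-decreasing, $\omega(h)\to0$ as $h\to0$, and
\begin{equation}\label{eq: osc}
\sup_{S_h}g\le(1+\omega(h))\inf_{S_h}g,\qquad \sup_{S_h'}g'\le(1+\omega(h))\inf_{S_h'}g'.
\end{equation}
If $\int_0^1\theta(t)\,dt/t<\infty$, then $\Theta$ is bounded in terms of this integral, $n$ and $L$.

\section{A first-order monotonicity formula}\label{sec: mono}

For $h>0$ we write
\[
a=(h-u(x))_+,\qquad b=(h-v(y))_+,\qquad q=\big(v(y)-u(x)\big)(a-b).
\]
Because $t\mapsto(h-t)_+$ is non-increasing, $q\ge0$. Let $N$ be the outer unit normal of $\Omega$, which is defined almost everywhere on $\del\Omega$. Because $\Omega$ is convex and $0\in\overline\Omega$, we have $x\cdot N\ge0$. Define
\[
E(h)=\int(a^2+b^2)\,d\pi,\qquad F(h)=\int_{\del\Omega}a^2\,x\cdot N\,d\mathcal H^{n-1},
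\]
and define the {\bf defect}
\[
\cD(h)=\frac1{E(h)}\left(\int q\,d\pi+\frac{F(h)}{2L}\right)\ge0.
\]
The function $E$ is positive and $C^1$, with $E'=2\int(a+b)\,d\pi$.

\begin{theorem}[Monotonicity]\label{thm: mono}
For $0<h\le1$,
\[
h\frac{d}{dh}\log\frac{E(h)}{h^{2+n/2}}\le\frac n2\,\omega(h)-\cD(h).
\]
\end{theorem}

\begin{proof}
The divergence theorem for the Lipschitz vector field $a^2x$ on $\Omega$ gives
\[
\int_\Omega a\,x\cdot\nabla u\,dx+\frac12F=\frac n2\int_\Omega a^2\,dx.
\]
All integrands are non-negative and vanish outside $S_h$. Multiplying by $\sup_{S_h}g\ge L^{-1}$ and using \eqref{eq: duality} and \eqref{eq: osc}, we obtain
\[
\int a\,(u+v)\,d\pi+\frac F{2L}\le\frac n2(1+\omega)\int a^2\,d\pi.
\]
The same argument on $\Omega'$, with the boundary term discarded, gives
\[
\int b\,(u+v)\,d\pi\le\frac n2(1+\omega)\int b^2\,d\pi.
\]
Finally, $ha=a^2+ua$ and $hb=b^2+vb$, while $2(ua+vb)=(u+v)(a+b)-q$. Hence
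\[
hE'=2E+\int(u+v)(a+b)\,d\pi-\int q\,d\pi\le\Big(2+\frac n2+\frac n2\,\omega-\cD\Big)E.\qedhere
\]
\end{proof}

\begin{corr}\label{cor: integrated}
For $0<h\le1$,
\[
E(h)\ge h^{2+n/2}e^{-C\Theta(h)},\qquad \int_h^1\cD(t)\,\frac{dt}t\le C\,\Theta(h).
\]
\end{corr}

\begin{proof}
Integrating Theorem~\ref{thm: mono} from $h$ to $1$ gives
\[
\int_h^1\cD(t)\,\frac{dt}t\le\log\frac{E(h)}{h^{2+n/2}}-\log E(1)+\frac n2\,\Theta(h).
\]
By \eqref{eq: volume},
\begin{equation}\label{eq: Eupper}
E(h)\le Lh^2\big(|S_h|+|S_h'|\big)\le Ch^2|S_h|\le Ch^{2+n/2}.
\end{equation}
Also $E(1)\ge c$, because $u\le\frac12$ on $(2L^2)^{-1}\Omega$. Since $\cD\ge0$ and $\Theta\ge1$, both claims follow.
\end{proof}

\section{Size of sections}\label{sec: size}

We now show that sections shrink at almost the quadratic rate in every direction. The proof repeats the previous computation with the weight $|x|^2$.

\begin{theorem}[Size of sections]\label{thm: size}
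For all $0<h\le1$ and $0<\eta\le1$,
\[
R(h)^2,\ R'(h)^2\ \le\ h^{1-\eta}\exp\big(C\,\Theta(h)/\eta\big).
\]
\end{theorem}

\begin{proof}
By symmetry it is enough to treat $R$. Consider the second moment
\[
P(h)=\int_\Omega|x|^2a^2\,dx.
\]
We need two elementary inequalities. The first is
\begin{equation}\label{eq: moment}
R(h)^2E(h)\le CP(h).
\end{equation}
To see it, take $\bar x\in S_h$ with $|\bar x|=R(h)$. The set $\frac13\bar x+\frac16S_h$ lies in $\frac12S_h$, so $a\ge h/2$ on it. Its points also satisfy $|x|\ge R/3-R/6$. Thus $P\ge cR^2h^2|S_h|$, and \eqref{eq: moment} follows from \eqref{eq: Eupper}.

The second is the pointwise bound
\begin{equation}\label{eq: young}
a\,(v-u)\le\eta\,a^2+q/\eta.
\end{equation}
This is clear unless $a>0$ and $v-u>\eta a$. In that case $a-b=\min\{a,v-u\}\ge\eta a$, so that $q\ge\eta\,a\,(v-u)$.

In the following integrals over $\Omega$, the functions $v$ and $q$ are evaluated at $y=\nabla u(x)$. Recall that $|x|\le R$ wherever $a>0$. The divergence theorem for $|x|^2a^2x$, together with \eqref{eq: duality}, gives
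\[
\int_\Omega|x|^2a\,(u+v)\,dx=\frac{n+2}2P-\frac12\int_{\del\Omega}|x|^2a^2\,x\cdot N\,d\mathcal H^{n-1}\ge\frac{n+2}2P-\frac12R^2F.
\]
By \eqref{eq: young},
\[
\int_\Omega|x|^2a\,(v-u)\,dx\le\eta P+\frac L\eta R^2\int q\,d\pi.
\]
Since $ha=a^2+ua$ and $2u=(u+v)-(v-u)$, these two estimates yield
\[
hP'=2P+2\int_\Omega|x|^2a\,u\,dx\ge\Big(3+\frac n2-\eta\Big)P-\frac L\eta R^2E\,\cD.
\]
By \eqref{eq: moment}, we conclude that
\[
h\frac d{dh}\log P(h)\ge3+\frac n2-\eta-\frac C\eta\,\cD(h).
\]
Integrate from $h$ to $1$, using $P(1)\le C$ and the bound on the defect in Corollary~\ref{cor: integrated}. This gives
\[
P(h)\le h^{3+n/2-\eta}\exp\big(C\,\Theta(h)/\eta\big).
\]
The theorem follows from \eqref{eq: moment} and the lower bound on $E$ in Corollary~\ref{cor: integrated}.
\end{proof}

\begin{corr}\label{cor: size}
For $0<\eps<\frac12$ there is $C_\eps$, depending only on $n,L,\theta,\eps$, such that
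\[
R(h),\ R'(h)\le C_\eps h^{\frac12-\eps}\qquad\text{for all }h>0.
\]
\end{corr}

\begin{proof}
For $h\ge1$ we use $R,R'\le L$. For $h\le1$, let $C$ be the constant of Theorem~\ref{thm: size}. Since $\omega(t)\to0$ as $t\to0$, we have $C\Theta(h)\le C_\eps+\eps^2\log(1/h)$. Now take $\eta=\eps$.
\end{proof}

\section{Global regularity}\label{sec: global}

In this section constants may also depend on $\theta$ and on the exponents $\eps$ and $p$.

\subsection{$C^{1,1-\eps}$ regularity}

\begin{theorem}[Global H\"older estimate]\label{thm: holder}
The maps $\nabla u:\overline\Omega\to\overline{\Omega'}$ and $\nabla v:\overline{\Omega'}\to\overline\Omega$ are mutually inverse homeomorphisms. For every $\eps\in(0,1)$,
\[
[\nabla u]_{C^{1-\eps}(\overline\Omega)}+[\nabla v]_{C^{1-\eps}(\overline{\Omega'})}\le C(n,L,\theta,\eps).
\]
\end{theorem}

\begin{proof}
Normalize at any point of $\Gamma$, and let $(x,y)\in\Gamma$. Since $u(x)+v(y)=x\cdot y$, we have $y\in S_h'$ for every positive $h\ge|x||y|$. Corollary~\ref{cor: size}, applied with $\eps/4$, gives
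\[
|y|\le C\big(|x||y|\big)^{\frac12-\frac\eps4},\qquad\text{hence}\qquad |y|\le C|x|^{\frac{2-\eps}{2+\eps}}\le C|x|^{1-\eps}.
\]
The base point was arbitrary, so $\Gamma$ is the graph of a $C^{1-\eps}$ map defined on $\overline\Omega$. This map agrees almost everywhere with the gradient of the Lipschitz function $u$. Hence $u$ is $C^1$ up to the boundary and the map is $\nabla u$. By symmetry, $\Gamma$ is also the graph of $\nabla v$ over $\overline{\Omega'}$, with the same estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: modulus}]
Here $\Theta$ is bounded. For $h\le e^{-1}$, we take $\eta=(\log\frac1h)^{-1/2}$ in Theorem~\ref{thm: size} and obtain
\[
R'(h)^2\le h\exp\big(C\sqrt{\log(1/h)}\big).
\]
Normalize at $(x_1,\nabla u(x_1))$, and let $(x,y)\in\Gamma$ correspond to $x_2$, so that $|x|=r$. We may assume $r\le(eL)^{-1}$ and $|y|\ge r$, since otherwise the claim is trivial. Then $h=r|y|$ satisfies $r^2\le h\le e^{-1}$, and $y\in S_h'$. Therefore $|y|^2\le r|y|\exp(C\sqrt{2|\log r|})$, which proves the estimate.
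\end{proof}

\subsection{$W^{2,p}$ regularity}

We use the following interior estimate of Caffarelli \cite{Caf90}; see also \cite[Chapter 6]{Gut}.

\begin{prop}[Caffarelli]\label{prop: interior}
For $1\le p<\infty$ there are $\delta_p,C_p>0$, depending only on $n$ and $p$, with the following property. Let $U$ be open and convex with $B_1\subset U\subset B_n$. Let $\phi\in C(\overline U)$ be a convex Alexandrov solution of $\det D^2\phi=f$ with $\phi=0$ on $\del U$, where $|f-1|\le\delta_p$. Then $\phi$ is of class $W^{2,p}$ on $U_0=\{\phi<\frac12\min\phi\}$, and $\int_{U_0}|D^2\phi|^p\le C_p$.
\end{prop}

\begin{theorem}[Global Sobolev estimate]\label{thm: sobolev}
For every $1\le p<\infty$ we have $u\in W^{2,p}(\Omega)$ and $v\in W^{2,p}(\Omega')$, with
\[
\|D^2u\|_{L^p(\Omega)}+\|D^2v\|_{L^p(\Omega')}\le C(n,L,\theta,p).
\]
\end{theorem}

\begin{proof}
By symmetry we consider only $u$. Put $f=g/(g'\circ\nabla u)$. Since $\nabla u$ is a homeomorphism pushing $g\,dx$ to $g'\,dy$, we have $|\nabla u(A)|=\int_Af\,dx$ for Borel sets $A\subset\Omega$. So $\det D^2u=f$ in the Alexandrov sense. Moreover $L^{-2}\le f\le L^2$, and Theorem~\ref{thm: holder} controls the modulus of continuity of $f$.

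Let $\eps=\frac1{6(2p+n)}$. Fix $x_0\in\Omega$, normalize at $(x_0,\nabla u(x_0))$, and set
\[
d=\dist(x_0,\del\Omega),\qquad h=c_1d^3,\qquad r=c_2h^{\frac12+\eps}.
\]
The small constants $c_1,c_2$ are chosen as follows, independently of $x_0$. By Corollary~\ref{cor: size} we have $R(h)\le Ch^{1/3}$. Thus for $c_1$ small,
\[
h\le1,\qquad S_h\subset B_{d/2},\qquad |f/f(0)-1|\le\delta_p\ \text{ on }S_h.
\]
In particular $u=h$ on $\del S_h$. By Theorem~\ref{thm: holder} we have $u(x)\le C|x|^{2-\eps}$. Thus for $c_2$ small, $u<h/2$ on $B_r\cap\Omega$. This forces $r\le d/2$ and $B_r\subset S_h$.

By John's lemma, some affine map $x\mapsto M(x-z)$ takes the interior of $S_h$ to a set $U$ with $B_1\subset U\subset B_n$. Then $\|M\|\le n/r$, and $|\det M|^{-1}\le Ch^{n/2}$ by \eqref{eq: volume}. Define $\phi$ on $U$ by
\[
u(x)-h=\kappa\,\phi(M(x-z)),\qquad \kappa=f(0)^{1/n}|\det M|^{-2/n}\le Ch.
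\]
Proposition~\ref{prop: interior} applies to $\phi$, and the image of $B_r$ lies in $U_0$. Therefore
\[
\int_{B_r}|D^2u|^p\le C_p\frac{(\kappa\|M\|^2)^p}{|\det M|}\le C\Big(\frac h{r^2}\Big)^{p+\frac n2}r^n\le Ch^{-\eps(2p+n)}r^n\le Cd^{-1/2}r^n.
\]
In the original coordinates, since $\dist(\cdot,\del\Omega)\le2d$ on $B_r(x_0)$, this gives
\[
\int_{B_r(x_0)}|D^2u|^p\,dx\le C\int_{B_{r/5}(x_0)}\dist(x,\del\Omega)^{-1/2}\,dx.
\]
By Vitali's lemma, countably many of the balls $B_r(x_0)$ cover $\Omega$ while the corresponding balls $B_{r/5}(x_0)$ are disjoint. Summing over them,
\[
\int_\Omega|D^2u|^p\,dx\le C\int_\Omega\dist(x,\del\Omega)^{-1/2}\,dx.
\]
For $t<L^{-1}$, the dilate of $\Omega$ by the factor $1-Lt$ about the center of an inscribed ball of radius $L^{-1}$ is at distance at least $t$ from $\del\Omega$. Hence $|\{x\in\Omega:\dist(x,\del\Omega)<t\}|\le nLt|\Omega|$, and the last integral is at most $C$.
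\end{proof}

Theorems~\ref{thm: holder} and~\ref{thm: sobolev} together prove Theorem~\ref{thm: main}.

\begin{remark}
For $0<t<1$ we have $\theta(t)\log(1/t)\le\int_0^1\theta(s)\,ds/s$. So for Dini continuous densities, the constants above depend on $\theta$ only through a bound for its Dini integral, as in \cite{CT}.
\end{remark}

\subsection{Uniform density and obliqueness}

Collins-Tong also prove $C^{2,\alpha}$ regularity for H\"older densities on $C^{1,\alpha}$ convex domains \cite[Theorem 1.2]{CT}. They do so by adapting the perturbation argument of \cite[Section 6]{CLW}, which we do not revisit. Besides the size of sections, their monotonicity formula supplies that argument with uniform density and obliqueness, and both follow quickly from our estimates. For Dini continuous densities, the uniform density bound $|S_h|\ge ch^{n/2}$ for $h\le1$ is contained in Corollary~\ref{cor: integrated} and \eqref{eq: Eupper}. Obliqueness needs only continuous densities, and regularity of only one of the two boundaries.

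\begin{corr}[Obliqueness]
Normalize at a point of $\Gamma\cap(\del\Omega\times\del\Omega')$. Let $e,e'$ be unit vectors such that $\Omega'\subset\{y\cdot e'>0\}$, and such that near the origin $\Omega$ contains $\{x\cdot e>K|x|^{1+\beta}\}$ for some $K>0$ and $\beta\in(0,1]$. Then $e\cdot e'>0$.
\end{corr}

\begin{proof}
Suppose $e\cdot e'\le0$. For small $t>0$, the points $z=5Kt^{1+\beta}e$ and $x=z-te'$ both lie in $\Omega$. Since $\nabla u\cdot e'\ge0$, we have $u(x)\le u(z)\le Ct^{(1+\beta)(2-\eps)}$ by Theorem~\ref{thm: holder}. Corollary~\ref{cor: size} then gives
\[
t/2\le|x|\le Ct^{(1+\beta)(2-\eps)(\frac12-\eps)},
\]
with $C$ independent of $t$. For small $\eps$ the exponent exceeds $1$, and letting $t\to0$ gives a contradiction.
\end{proof}

\end{document}
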